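\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{frobconjecture*}{Markoff Injectivity Conjecture}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}

\renewcommand\a{\mathtt{0}}
\renewcommand\b{\mathtt{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Monotonicity of the $q$-Markoff map]
{A short proof that the $q$-analog of the Markoff map\\
increases over the language of a balanced sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Balance, Markoff number, mechanical word, radix order, $q$-analog}
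\subjclass[2020]{Primary 11J06; Secondary 68R15, 05A30}

\begin{abstract}
The Markoff injectivity conjecture concerns the upper right entry $\mu(w)_{12}$
of a product of $2\times2$ matrices indexed by a binary word $w$. Labb\'e and
Lapointe proved that its $q$-analog $\mu_q(w)_{12}$ increases strictly,
in the coefficientwise order, along the radix order on the factors of any
balanced sequence. We give a short proof that starts from the definition of
balance. A counting argument puts any two factors on a common irrational slope.
One real parameter, which controls both intercept and length, then leads from
one factor to the other through local changes, each handled by a small matrix
computation. Neither the classification of balanced sequences nor
indistinguishable asymptotic pairs are needed.
\end{abstract}

\maketitle

\section{Introduction}

The positive integers that occur in solutions of
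\[
    x^2+y^2+z^2=3xyz
\]
are called Markoff numbers, after Markoff's work on indefinite binary quadratic
forms \cite{M}. The uniqueness conjecture, which goes back to Frobenius
\cite{F}, predicts that a positive solution is determined up to order by its
largest entry; see \cite{A} for its history.

The problem has a translation into words. Let $\mu$ be the morphism from
$\{\a,\b\}^*$ to $\mathrm{SL}_2(\Z)$ with
$\mu(\a)=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and
$\mu(\b)=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$.
As $w$ runs through the lower Christoffel words, which encode line segments of
rational slope, the upper right entry $\mu(w)_{12}$ runs through the Markoff
numbers. The conjecture then takes the following form \cite[\S3.3]{R19}.

\begin{frobconjecture*}
Distinct lower Christoffel words $w$ give distinct values of $\mu(w)_{12}$.
\end{frobconjecture*}

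Lapointe and Reutenauer \cite{LR} obtained a partial result: on the factors of
one Christoffel word, $\mu(w)_{12}$ is a strictly increasing function of $w$ for
the radix order.

\subsection{$q$-analogs}

Building on the $q$-rationals of Morier-Genoud and Ovsienko \cite{MO}, Leclere
and Morier-Genoud \cite{LM} deformed $\mu$ into the morphism $\mu_q$ given by
\[
    \mu_q(\a)=A=\begin{pmatrix}q+q^2&1\\q&1\end{pmatrix},
    \qquad
    \mu_q(\b)=B=\begin{pmatrix}q+2q^2+q^3+q^4&1+q\\q+q^2&1\end{pmatrix}.
\]
Throughout, we write
\[
    P(w)=\mu_q(w)_{12}\in\Z[q],
\]
so that $P(w)$ specializes to $\mu(w)_{12}$ at $q=1$. Labb\'e and Lapointe
\cite{LL} extended the result of \cite{LR} to these polynomials. Later, with
Steiner, they showed that $P$ is injective on Christoffel words \cite{LLS}.
That proof evaluates $P$ at a sixth root of unity and does not compare
coefficients.

\subsection{Main results}

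The radix order $<_{radix}$ compares words by length first, and
lexicographically (with $\a<\b$) when the lengths agree. For $f,g\in\Z[q]$, the
notation $f\prec g$ means that $g-f$ is a nonzero element of $\Z_{\geq0}[q]$.
This relation is transitive. Our purpose is to give a simpler proof of the
main theorem of \cite{LL}.

\begin{maintheorem}[Labb\'e--Lapointe]\label{thm:main}
Any two factors $u<_{radix}v$ of a balanced sequence $s\in\{\a,\b\}^\Z$ satisfy
$\mu_q(u)_{12}\prec\mu_q(v)_{12}$.
\end{maintheorem}

The two corollaries drawn in \cite{LL} follow at once.

\begin{maincorollary}\label{cor:injective}
Distinct factors of a balanced sequence have distinct images under $P$.
\end{maincorollary}

\begin{maincorollary}\label{cor:evaluation}
For every real $\gamma>0$, the value of $P(w)$ at $q=\gamma$ increases strictly
as $w$ runs through the factors of a balanced sequence in radix order.
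\end{maincorollary}

We keep the plan of \cite{LR,LL}, which is to join $u$ to $v$ by local changes
that increase $P$. The main saving is in finding these changes. The proof in
\cite{LL}, the only earlier one we know, sorts balanced sequences into the four
classes of \cite{R06} and reduces to two of them. It identifies these with
limits of mechanical sequences and with the indistinguishable asymptotic pairs
of \cite{BLS}, and then uses results of \cite{BLS} to list the factors. Here all
of this is replaced by Lemmas~\ref{lem:slope} and~\ref{lem:sweep} and
Proposition~\ref{prop:visit}, which use only counting and integer parts.
Periodic, skew and Sturmian sequences are treated by the same argument. A second
saving concerns the change of length, where the simultaneous induction on six
polynomials in \cite[Lemma~3.3]{LL} is reduced to four products of a matrix by a
vector.

The combinatorial facts involved are classical in substance. The link between
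balance and straight lines is due to Morse and Hedlund \cite{MH}, and the slope
inequality in Lemma~\ref{lem:slope} can be found in \cite[Chapter~2]{Lo}. The
changes between lexicographically consecutive factors of a Sturmian word are
described in \cite{JZ,PR,BDZ}, and the agreement between the lexicographic order
and the order of intercepts appears in \cite{FLL}. Our proof of
Proposition~\ref{prop:flip} is the cancellation argument of \cite{LR,LL}; see
also \cite{LPTV} for $q=1$. We prove everything we use, so no step depends on
these references.

In Section~\ref{sec:balanced}, we place the factors of a balanced sequence in a
one-parameter family of words. Section~\ref{sec:changes} contains the matrix
computations. In Section~\ref{sec:proof}, we let the parameter grow and deduce
Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} comments on the role of the
hypothesis.

\section{Balanced sequences}\label{sec:balanced}

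\subsection{Definition and slope}

For a word $w$, we denote its length by $|w|$, its number of letters $\b$ by
$|w|_\b$, and its reversal by $\widetilde w$. The empty word is $\varepsilon$.
The factors of a sequence $s$ are its finite blocks of consecutive letters, and
they form its language $\Lcal(s)$.

\begin{definition}
We call $s\in\{\a,\b\}^\Z$ \emph{balanced} when $|x|_\b\leq|y|_\b+1$ for all
$x,y\in\Lcal(s)$ with $|x|=|y|$.
\end{definition}

\begin{lemma}\label{lem:slope}
Let $s$ be balanced and let $N\geq1$. There is an irrational $\alpha\in(0,1)$
such that
\begin{equation}\label{eq:slope}
    \bigl|\,|x|_\b-\alpha|x|\,\bigr|<1
    \qquad\text{for all $x\in\Lcal(s)$ with $|x|\leq N$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $x,y$ be factors of lengths $m,n\geq1$. Extend them to the right to factors
$X,Y$ of length $mn$. Cut $X$ into $n$ blocks of length $m$, the first being
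$x$, and cut $Y$ into $m$ blocks of length $n$, the first being $y$. Comparing
each block with the first one gives
\[
    |X|_\b\geq n(|x|_\b-1)+1,
    \qquad
    |Y|_\b\leq m(|y|_\b+1)-1.
\]
Since $|X|_\b-1\leq|Y|_\b$, it follows that
\[
    \frac{|x|_\b-1}{|x|}<\frac{|y|_\b+1}{|y|}.
\]
Over the nonempty factors of length at most $N$, let $\alpha^-$ be the maximum
of the left side and $\alpha^+$ the minimum of the right side. Then
$\alpha^-<\alpha^+$, $\alpha^-<1$ and $\alpha^+>0$. So
$(\alpha^-,\alpha^+)\cap(0,1)$ is a nonempty open interval, and any irrational
$\alpha$ in it satisfies \eqref{eq:slope}.
\end{proof}

\subsection{Mechanical words of growing length}

Given an irrational $\alpha\in(0,1)$ and a real $t\geq0$, put
\[
    \ell_k(t)=\fl{t+k\alpha}-\fl{t+(k-1)\alpha}\in\{\a,\b\}
    \quad(k\in\Z),
    \qquad
    W_\alpha(t)=\ell_1(t)\ell_2(t)\cdots\ell_{\fl t}(t).
\]
Thus $W_\alpha(t)$ is the mechanical word of slope $\alpha$ whose length is the
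integer part of $t$ and whose intercept is the fractional part of $t$.

\begin{proposition}\label{prop:visit}
Let $s$, $N$ and $\alpha$ be as in Lemma~\ref{lem:slope}. Every $w\in\Lcal(s)$
with $|w|\leq N$ equals $W_\alpha(t)$ for some $t\geq0$.
\end{proposition}

\begin{proof}
Let $n=|w|$. For $0\leq k\leq n$, let $h_k$ be the number of letters $\b$ among
the first $k$ letters of $w$. By \eqref{eq:slope}, any two of the numbers
$h_k-k\alpha$ differ by less than $1$. Their maximum $\rho$ therefore satisfies
$h_k\leq\rho+k\alpha<h_k+1$ for every $k$. In other words,
$\fl{\rho+k\alpha}=h_k$. In particular $\fl\rho=0$, and $w=W_\alpha(n+\rho)$.
\end{proof}

\subsection{Example and local changes}

The Fibonacci word has slope $\alpha=(3-\sqrt5)/2$. For $3\leq t\leq4$, the word
$W_\alpha(t)$ changes as follows.
\[
\begin{array}{l|l|l}
    \text{from } t= & W_\alpha(t) & \text{increase of $P$ from the previous row}\\ \hline
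    3         & \a\a\b   & \\
    4-2\alpha & \a\b\a   & q^2+q^3+q^5+q^6\\
    4-\alpha  & \b\a\a   & q+q^4\\
    5-3\alpha & \b\a\b   & q^2+2q^3+3q^4+3q^5+2q^6+q^7\\
    4         & \a\a\b\a & q^2+2q^3+2q^4+3q^5+2q^6+2q^7+q^8
\end{array}
\]
Each step in the table is a \emph{local change}, by which we mean one of
\begin{equation}\label{eq:changes}
    \varepsilon\mapsto\a,
    \qquad
    w\a\mapsto w\b,
    \qquad
    \b w\mapsto\a wb,
    \qquad
    \widetilde x\,\a\b\,y\mapsto\widetilde x\,\b\a\,y.
\end{equation}
Here $w$ is any word, $b$ is any letter, and one of the words $x,y$ is a prefix
of the other. Every local change produces a larger word in the radix order.

\section{Increasing over local changes}\label{sec:changes}

Since $P(\varepsilon)=0$ and $P(\a)=1$, the next two propositions show that
every local change increases $P$ for the order $\prec$. They are
Propositions~3.1 and~3.2 of \cite{LL}.

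\begin{proposition}\label{prop:ends}
All words $w$ satisfy $P(w\a)\prec P(w\b)$ and
$P(\b w)\prec P(\a w\a)\prec P(\a w\b)$.
\end{proposition}

\begin{proposition}\label{prop:flip}
If one of the words $x,y$ is a prefix of the other, then
$P(\widetilde x\a\b y)\prec P(\widetilde x\b\a y)$.
\end{proposition}

Both proofs use the following observation.
\begin{equation}\label{eq:positive}
    \text{Each $\mu_q(w)$ has entries in $\Z_{\geq0}[q]$, and its diagonal
    entries are nonzero.}
\end{equation}
Indeed, this property holds for the identity matrix, $A$ and $B$, and it is
preserved by products. The products displayed below are easy to check from the
relation
\begin{equation}\label{eq:AB}
    B=(1+q)A+\begin{pmatrix}q^4&0\\0&-q\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ends}]
The second column of $B-A$ is $\binom{q}{0}$, so
$P(w\b)-P(w\a)=q\,\mu_q(w)_{11}\succ0$. Applied to $\a w$, this also gives
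$P(\a w\a)\prec P(\a w\b)$.

It remains to compare $P(\b w)$ with $P(\a w\a)$. For $w=\varepsilon$, we have
$1+q\prec1+q+q^2$. Let now $w\neq\varepsilon$ and $M=\mu_q(w)$. Then
\begin{align*}
    P(\a w\a)-P(\b w)
    &=(q+q^2)M_{11}-(q^2+q^3+q^4)M_{12}+M_{21}-qM_{22}\\
    &=q\,(Mf)_1+(Mg)_2,
\end{align*}
where single subscripts denote coordinates and
\[
    f=\begin{pmatrix}1+q\\-q-q^2-q^3\end{pmatrix},
    \qquad
    g=\begin{pmatrix}1\\-q\end{pmatrix}.
\]
We have
\[
    Ag=q^2\begin{pmatrix}1\\0\end{pmatrix},\quad
    Bg=q^2\begin{pmatrix}1+q+q^2\\1\end{pmatrix},\quad
    Bf=q^2\begin{pmatrix}1+q+q^2+q^3\\1\end{pmatrix},\quad
    Af=q^2g.
\]
Call a vector \emph{positive} if its coordinates lie in $\Z_{\geq0}[q]$ and the
first one is nonzero. The first three vectors above are positive, and by
\eqref{eq:positive} each $\mu_q(z)$ sends positive vectors to positive vectors.
Hence $\mu_q(z)g$ is positive for every nonempty word $z$, and in particular
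$(Mg)_2\in\Z_{\geq0}[q]$. Likewise, $Mf$ is positive unless $w=\a$, in which
case $(Mf)_1=q^2$. Thus $(Mf)_1\succ0$ in all cases, and the difference is
$\succ0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flip}]
Let $J=\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$. From
\eqref{eq:AB} we get $BA-AB=(q+q^4)J$, so
\[
    P(\widetilde x\b\a y)-P(\widetilde x\a\b y)
    =(q+q^4)\bigl(\mu_q(\widetilde x)\,J\,\mu_q(y)\bigr)_{12}.
\]
Any $2\times2$ matrix $M$ with $M_{21}=qM_{12}$ satisfies $MJM=\det(M)J$. In
particular, $AJA=q^2J$ and $BJB=q^4J$. The common prefix of $x$ and $y$ thus
cancels letter by letter, leaving a power of $q$. Up to that power, the entry on
the right is
\[
    \bigl(J\mu_q(z)\bigr)_{12}=\mu_q(z)_{22}\quad\text{if $y=xz$},
    \qquad
    \bigl(\mu_q(\widetilde z)J\bigr)_{12}=\mu_q(\widetilde z)_{11}
    \quad\text{if $x=yz$}.
\]
Both are $\succ0$ by \eqref{eq:positive}.
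\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

As $t$ grows, the line of slope $\alpha$ through $(0,t)$ rises and crosses
lattice points one at a time. It is symmetric about the point being crossed,
and this forces the word to undergo a local change.

\begin{lemma}\label{lem:sweep}
Let $\alpha\in(0,1)$ be irrational and $0\leq t\leq t'$. Then $W_\alpha(t')$ is
obtained from $W_\alpha(t)$ by a finite, possibly empty, sequence of local
changes.
\end{lemma}

\begin{proof}
Call $\tau>0$ \emph{critical} if $\tau+i\alpha\in\Z$ for some integer $i$ with
$0\leq i\leq\tau$. A bounded interval contains finitely many critical values.
The word $W_\alpha(t)$ depends only on the integers $\fl{t+k\alpha}$ with
$0\leq k\leq\fl t$. So $W_\alpha$ is a right-continuous step function that can
jump only at critical values. Fix such a $\tau$ with its integer $i$, and let
$n=\fl\tau$. It suffices to show that
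$W_\alpha(\tau-\delta)\mapsto W_\alpha(\tau)$ is a local change for small
$\delta>0$.

For $j\geq1$, put $c_j=\fl{(j+1)\alpha}-\fl{j\alpha}$. Since
$\tau+i\alpha\in\Z$ and $\fl{-j\alpha}=-1-\fl{j\alpha}$, we have
\[
    \bigl(\ell_k(\tau)\bigr)_{k\in\Z}
    =\cdots c_3c_2c_1\;\b\a\;c_1c_2c_3\cdots,
\]
with the central $\b\a$ at positions $i$ and $i+1$. As $\alpha$ is irrational,
$\tau+k\alpha\notin\Z$ for $k\neq i$. Replacing $\tau$ by $\tau-\delta$
therefore lowers $\fl{\tau+i\alpha}$ by $1$ and leaves $\fl{\tau+k\alpha}$
unchanged for the other $k\in\{0,\dots,n\}$. So the letters at positions
$1,\dots,n$ are read from the same sequence with the central $\b\a$ replaced by
$\a\b$. The length stays $n$ if $i>0$, and drops to $n-1$ if $i=0$.

With $x=c_1\cdots c_{i-1}$ in the first two cases below, the step
$W_\alpha(\tau-\delta)\mapsto W_\alpha(\tau)$ is thus
\begin{itemize}
    \item $\widetilde x\a\b y\mapsto\widetilde x\b\a y$ with
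        $y=c_1\cdots c_{n-i-1}$, if $0<i<n$;
    \item $\widetilde x\a\mapsto\widetilde x\b$, if $0<i=n$;
    \item $\b c_1\cdots c_{n-2}\mapsto\a c_1\cdots c_{n-1}$, if $i=0$ and
        $n\geq2$;
    \item $\varepsilon\mapsto\a$, if $i=0$ and $n=1$.
\end{itemize}
Each of these appears in \eqref{eq:changes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:slope} with $N=|v|$, noting that $|v|\geq\max(|u|,1)$. By
Proposition~\ref{prop:visit}, $u=W_\alpha(t)$ and $v=W_\alpha(t')$ for some
$t,t'\geq0$. By Lemma~\ref{lem:sweep}, one of these two distinct words is
obtained from the other by a nonempty sequence of local changes. Local changes
increase the radix order, so the sequence goes from $u$ to $v$. Each step
increases $P$ by Section~\ref{sec:changes}, and hence $P(u)\prec P(v)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:injective} and~\ref{cor:evaluation}]
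The radix order is total, and a nonzero element of $\Z_{\geq0}[q]$ takes a
positive value at every $\gamma>0$. Both statements thus follow from
Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Balance was used only in Lemma~\ref{lem:slope}, whose proof extends factors to
the right. The same argument therefore covers right-infinite balanced
sequences. What it needs from $u$ and $v$ is one irrational slope satisfying
\eqref{eq:slope} for the factors of both words. Such a hypothesis cannot simply
be dropped, as an example from \cite{LL} shows. The words
$\a\b\b<_{radix}\b\a\a$ each occur in some balanced sequence, yet
$\mu(\a\b\b)_{12}=29$ exceeds $\mu(\b\a\a)_{12}=19$. Here a common slope would
have to be greater than $1/2$ because of $\b\b$, and smaller than $1/2$ because
of $\a\a$.

\begin{thebibliography}{LPTV21}

\bibitem[Aig13]{A}
M.~Aigner, \emph{Markov's theorem and 100 years of the uniqueness conjecture},
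Springer, 2013.

\bibitem[BLS21]{BLS}
S.~Barbieri, S.~Labb\'e and \v{S}.~Starosta, A characterization of Sturmian
sequences by indistinguishable asymptotic pairs, \emph{European J. Combin.} 95
(2021), 103318.

\bibitem[BDZ12]{BDZ}
M.~Bucci, A.~De~Luca and L.~Q.~Zamboni, Some characterizations of Sturmian words
in terms of the lexicographic order, \emph{Fund. Inform.} 116 (2012);
arXiv:1205.5946.

\bibitem[FLL+16]{FLL}
G.~Fici, A.~Langiu, T.~Lecroq, A.~Lefebvre, F.~Mignosi, J.~Peltom\"aki and
\'E.~Prieur-Gaston, Abelian powers and repetitions in Sturmian words,
\emph{Theoret. Comput. Sci.} 635 (2016); arXiv:1506.02797.

\bibitem[Fro13]{F}
G.~Frobenius, \"Uber die Markoffschen Zahlen, \emph{Sitzungsber. K\"onigl.
Preuss. Akad. Wiss.} (1913), 458--487.

\bibitem[JZ04]{JZ}
O.~Jenkinson and L.~Q.~Zamboni, Characterisations of balanced words via
orderings, \emph{Theoret. Comput. Sci.} 310 (2004), 247--271.

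\bibitem[LL22]{LL}
S.~Labb\'e and M.~Lapointe, The $q$-analog of the Markoff injectivity conjecture
over the language of a balanced sequence, \emph{Comb. Theory} 2 (2022), no.~1;
arXiv:2106.15886.

\bibitem[LLS23]{LLS}
S.~Labb\'e, M.~Lapointe and W.~Steiner, A $q$-analog of the Markoff injectivity
conjecture holds, \emph{Algebr. Comb.} 6 (2023), 1677--1685.

\bibitem[LPTV21]{LPTV}
C.~Lagisquet, E.~Pelantov\'a, S.~Tavenas and L.~Vuillon, On the Markov numbers:
fixed numerator, denominator, and sum conjectures, \emph{Adv. in Appl. Math.}
130 (2021); arXiv:2010.10335.

\bibitem[LR21]{LR}
M.~Lapointe and C.~Reutenauer, On the Frobenius conjecture, \emph{Integers} 21
(2021), A67.

\bibitem[LMG21]{LM}
L.~Leclere and S.~Morier-Genoud, $q$-deformations in the modular group and of
the real quadratic irrational numbers, \emph{Adv. in Appl. Math.} 130 (2021),
102223.

\bibitem[Lot02]{Lo}
M.~Lothaire, \emph{Algebraic combinatorics on words}, Cambridge University
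Press, 2002.

\bibitem[Mar80]{M}
A.~Markoff, Sur les formes quadratiques binaires ind\'efinies, \emph{Math. Ann.}
15 (1879), 381--406, and 17 (1880), 379--399.

\bibitem[MGO20]{MO}
S.~Morier-Genoud and V.~Ovsienko, $q$-deformed rationals and $q$-continued
fractions, \emph{Forum Math. Sigma} 8 (2020), e13.

\bibitem[MH40]{MH}
M.~Morse and G.~A.~Hedlund, Symbolic dynamics II. Sturmian trajectories,
\emph{Amer. J. Math.} 62 (1940), 1--42.

\bibitem[PR12]{PR}
D.~Perrin and A.~Restivo, A note on Sturmian words, \emph{Theoret. Comput. Sci.}
429 (2012), 265--272.

\bibitem[Reu06]{R06}
C.~Reutenauer, On Markoff's property and Sturmian words, \emph{Math. Ann.} 336
(2006), 1--12.

\bibitem[Reu19]{R19}
C.~Reutenauer, \emph{From Christoffel words to Markoff numbers}, Oxford
University Press, 2019.

\end{thebibliography}

\end{document}
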